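\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Ecal{{\mathcal E}}
\def\Ocal{{\mathcal O}}
\def\Qcal{{\mathcal Q}}
\def\Scal{{\mathfrak S}}
\def\gf{{\mathfrak g}}
\def\hf{{\mathfrak h}}
\def\nf{{\mathfrak n}}
\def\zf{{\mathfrak z}}
\def\eps{\varepsilon}
\def\pt{{\scriptscriptstyle\bullet}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\sym{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

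\title[Mapping class groups and configuration spaces]{Mapping class group action on the configuration spaces of a closed manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine which representations of the mapping class group of a closed surface occur in the rational cohomology of its configuration spaces: they are those that are algebraic relative to some nilpotent quotient of the fundamental group. For a compact K\"ahler manifold of any dimension, a mapping class acts trivially on the cohomology of all the configuration spaces precisely when it is rationally homotopic to the identity. For a projective manifold, the mixed Hodge structures on these cohomology groups all split over $\QQ$ if and only if the manifold is mixed Hodge formal.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed, connected, oriented manifold and let $F_n(X)\subset X^n$ be the space of $n$-tuples of distinct points. The group $\Mod(X)$ of isotopy classes of orientation preserving diffeomorphisms acts on $H^\pt(F_n(X))$.\footnote{Cohomology, vector spaces and algebraic groups are over $\QQ$ unless we say otherwise.}

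If $X$ is projective, then $H^\pt(F_n(X))$ also carries a mixed Hodge structure. By Totaro \cite{totaro}, both structures are determined by the ring $H^\pt(X)$ once we pass to the graded quotients of the weight filtration. Looijenga \cite{looijenga} showed that this passage loses information: for a surface of genus $\ge 3$, the Torelli group acts nontrivially on $H^3(F_3(X))$, and the weight filtration need not split, contrary to a withdrawn claim of Gorinov. His example raises three questions. Which representations of $\Mod(X)$ occur? Which mapping classes act trivially? For which $X$ does the weight filtration split? We give the following answers.

Write $\Pi_k$ for the unipotent group over $\QQ$ attached to the largest $k$-step nilpotent quotient of $\pi_1(X)$. If $b_1(X)>0$, then \emph{every algebraic representation of $\Out(\Pi_k)$, viewed as a representation of $\Mod(X)$, is a subquotient of $H^\pt(F_n(X))$ for all large $n$} (Theorem \ref{thm:reps}). For a surface nothing else occurs apart from their subquotients, so that the first question is then completely answered (Corollary \ref{cor:surface}).

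Suppose next that $X$ is formal, for instance compact K\"ahler, and of any dimension. Then \emph{a mapping class acts trivially on $H^\pt(F_n(X))$ for all $n$ if and only if it acts on the Sullivan minimal model of $X$ by an automorphism homotopic to the identity} (Theorem \ref{thm:kernel}).

Finally, if $X$ is projective, then \emph{$H^\pt(F_n(X))$ is a direct sum of pure Hodge structures for all $n$ if and only if $X$ is mixed Hodge formal} (Theorem \ref{thm:hodge}). The latter condition says that $X$ is formal in a way that respects the rational structure and the Hodge filtration at the same time.

All three rest on a fact about Lie algebras, which we prove first: a graded nilpotent Lie algebra embeds, in a strong sense, in a free Lie algebra with coefficients in a commutative ring. It allows us to replace iterated integrals by ones whose integrands vanish on all the diagonals. The values of $n$ that this produces are enormous, and we do not estimate them.

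Earlier work on the first two questions concerns surfaces. The action of the Johnson filtration was studied by Moriyama \cite{moriyama}, Bianchi--Miller--Wilson \cite{bmw}, Bianchi--Stavrou \cite{bs} and Looijenga--Stavrou \cite{ls}. Closest to this paper is the recent theorem of Dupont and Hain \cite{dh} that for a surface of genus $\ge 2$ with at most one puncture, the action on $\oplus_nH^n(F_n)$ is faithful. For closed surfaces, Corollary \ref{cor:surface} strengthens faithfulness to a list of all the representations that occur, and Theorem \ref{thm:kernel} is its counterpart in higher dimension.

As to the third question, the failure of mixed Hodge formality was discovered by Carlson, Clemens and Morgan \cite{ccm}, and Magalh\~aes \cite{magalhaes} has developed an obstruction theory for it. That mixed Hodge formality implies splitting was observed by Petersen and Tommasi \cite{pt}; the converse is what we add.\footnote{The version of \cite{pt} that we consulted also asserts that a multiplicative Chow--K\"unneth decomposition implies splitting, and deduces that the genus two Torelli group acts trivially. This deduction conflicts with \cite{dh} and with Corollary \ref{cor:surface}. We make no use of it.}

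Several ingredients are borrowed. The link between loops and the diagonals $x_i=x_{i+1}$ goes back to Chen \cite{chen} and Beilinson (see \cite{dg}). The Lie algebra model of $F_n(X)$ is that of Getzler \cite{getzler} and Knudsen \cite{knudsen} (see also \cite{petersen}). Our use of matrices imitates the Loday--Quillen--Tsygan trace \cite{loday}, the induction in Section \ref{sect:lie} is a variant of the Magnus embedding, and the weight derivation of Section \ref{sect:action} is the infinitesimal form of Sullivan's grading automorphisms \cite{sullivan}.

\section{Nilpotent Lie algebras inside a free one}\label{sect:lie}

Let $L$ be the free Lie algebra on generators $v_1,v_2,\dots$ and let $T=UL$ be the free associative algebra on them. If $R$ is a commutative $\QQ$-algebra, then a Lie homomorphism $\iota:\gf\to L\otimes R$ induces maps
\[
\gf^{\otimes r}\to L^{\otimes r}\otimes R,\qquad (U\gf)^{\otimes m}\to T^{\otimes m}\otimes R .
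\]
In this section, a \emph{graded} Lie algebra is of finite dimension and graded by positive integers. Its \emph{height} is the largest degree that occurs.

\begin{theorem}\label{thm:embed}
Let $\gf$ be a graded Lie algebra.
\begin{enumerate}
\item For every $r\ge 1$ there exist $R$ and $\iota$ for which $\gf^{\otimes r}\to L^{\otimes r}\otimes R$ is injective.
\item For every finite dimensional subspace $W\subset (U\gf)^{\otimes m}$ there exist $R$ and $\iota$ for which $W\to T^{\otimes m}\otimes R$ is injective.
\end{enumerate}
\end{theorem}

Part (2) follows from part (1). Indeed, symmetrization decomposes $(U\gf)^{\otimes m}$ into the spaces $\sym^{r_1}\gf\otimes\cdots\otimes\sym^{r_m}\gf$. Every $\iota$ respects this decomposition, and each of these spaces is a natural summand of a tensor power of $\gf$. So we can take for $R$ a product of finitely many of the rings supplied by (1).

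For (1) we need two lemmas. Call an element of $L^{\otimes r}$ \emph{commuting} if for all $i<j$ it is killed by the map $L^{\otimes r}\to L^{\otimes (r-1)}$ which brackets the $i$th and the $j$th factor. We let $T^{\otimes r}$ act on $L^{\otimes r}$ by the adjoint action in each factor. For a finite nonempty set $V$ of generators, $T_V\subset T$ is the subalgebra it generates and $T_V^{\le d}$ is the span of the words of length $\le d$.

\begin{lemma}\label{lemma:count}
Given $V$, $r$ and $d$, there exists $u\in L^{\otimes r}$ such that
\begin{enumerate}
\item[(i)] $t\cdot u$ is commuting for every $t\in (T_V^{\le d})^{\otimes r}$;
\item[(ii)] the map $\oplus_{\sigma\in\Scal_r}T_V^{\otimes r}\to L^{\otimes r}$, $(t_\sigma)\mapsto\sum_\sigma\sigma(t_\sigma\cdot u)$, is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be an ordered set of $n$ generators not in $V$. For a nonempty $S\subset Y$, let $L_S$ be the span of the Lie monomials which contain every letter of $S$ exactly once and otherwise only letters of $V$. By Lazard elimination, the elements $w\cdot y$, with $w$ a word in $V$ and $y\in Y$, freely generate a Lie algebra, and
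\[
L_S\cong\Lie(S)\otimes T_V^{\otimes S}.
\]
Here $\Lie(S)$ is the multilinear part of the free Lie algebra on $S$, of dimension $(|S|-1)!$, and $T_V$ acts by left multiplication through the iterated coproduct.

Let $G$ be the direct sum of the spaces $L_{S_1}\otimes\cdots\otimes L_{S_r}$ over the partitions of $Y$ with $\min S_1<\cdots<\min S_r$. The iterated coproduct is injective and $T_V^{\otimes n}$ has no zero divisors, so $G$ is a torsion free $T_V^{\otimes r}$-module. The subspaces $\sigma(G)$ are independent. Hence every nonzero $u\in G$ satisfies (ii).

To achieve (i) we count dimensions. The space $G$ is a sum of $c(n,r)$ copies of $T_V^{\otimes n}$, where $c(n,r)$ is the number of permutations of $n$ letters with $r$ cycles. The part of $T_V^{\otimes n}$ of degree $e$ has dimension $b(e)=|V|^e\binom{e+n-1}{n-1}$. Condition (i) asks that $u$ be in the kernel of a number $\kappa$ of linear maps, where $\kappa$ does not depend on $n$. Each of these raises the degree in $V$ by at most $rd$ and takes values in a sum of $(r-1)!\,c(n,r-1)$ copies of $T_V^{\otimes n}$. So there is a nonzero solution of degree $e$ if
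\[
c(n,r)\,b(e)>\kappa\,(r-1)!\,c(n,r-1)\,b(e+rd).
\]
For fixed $r$ we have $c(n,r)\sim (n-1)!(\log n)^{r-1}/(r-1)!$ as $n\to\infty$. For fixed $n$ we have $b(e+rd)/b(e)\to |V|^{rd}$ as $e\to\infty$. So the inequality holds if we first take $n$ and then $e$ large.
\end{proof}

Given a Lie homomorphism $\nf\to\hf\otimes R$ and an $R$-module $E$, the product $\nf^r$ acts on $(U\hf)^{\otimes r}\otimes E$: its $s$th factor acts by left multiplication on the $s$th tensor factor.

\begin{lemma}\label{lemma:module}
Let $\nf$ be a graded Lie algebra and $P$ a finite dimensional nilpotent $\nf^r$-module. Then there exist a graded Lie algebra $\hf$ whose height is at most that of $\nf$, a homomorphism $\nf\to\hf\otimes R$ and an $R$-module $E$ such that $P$ embeds in the $\nf^r$-module $(U\hf)^{\otimes r}\otimes E$.
\end{lemma}
\begin{proof}
Choose graded quotients $\nf=\nf_e\to\nf_{e-1}\to\cdots\to\nf_0=0$ such that the kernel of $\nf_i\to\nf_{i-1}$ is spanned by a central element $z_i$, homogeneous of degree $d_i$, say. Put $\hf_i=\nf_i^r$ and $R_i=\QQ[a_1,\dots,a_r]$. Define a homomorphism $\nf_i\to\hf_i\otimes R_i$ by sending an element $x$ of degree $d$ to $(a_1^dx,\dots,a_r^dx)$.

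Let $z_{st}\in(U\hf_i)^{\otimes r}$ be the element $z_i$ of the $t$th copy of $\nf_i$, placed in the $s$th tensor factor. Then $\Delta_i=\det(z_{st})$ is a nonzero central element of the domain $(U\hf_i)^{\otimes r}$. Let $E_i$ be the graded dual of $R_i$ and put
\[
K_i=(U\hf_i)^{\otimes r}[\Delta_i^{-1}]\otimes E_i .
\]
This $\nf_i^r$-module is a union of finite dimensional nilpotent modules, because the $a_t$ act locally nilpotently on $E_i$.

The kernel $\zf_i\cong\QQ^r$ of $\nf_i^r\to\nf_{i-1}^r$ acts on $K_i$ by the operators $\sum_tz_{st}a_t^{d_i}$, $s=1,\dots,r$. The matrix $(z_{st})$ is invertible and has central entries. So $H^\pt(\zf_i;K_i)$ is the Koszul cohomology of $a_1^{d_i},\dots,a_r^{d_i}$ acting on $K_i$. This vanishes in positive degrees, since $a^{d_i}$ is surjective on the graded dual of $\QQ[a]$.

Put $K_{\le i}=K_1\otimes\cdots\otimes K_i$. We claim that $H^1(\nf_i^r;K_{\le i})=0$. As $\zf_i$ acts trivially on $K_{\le i-1}$, we have $H^1(\zf_i;K_{\le i})=0$. So inflation--restriction gives
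\[
H^1(\nf_i^r;K_{\le i})=H^1(\nf_{i-1}^r;K_{\le i-1}\otimes K_i^{\zf_i}).
\]
The right hand side vanishes by induction, since $K_i^{\zf_i}$ is a union of finite dimensional modules with trivial composition factors.

Thus $K=K_{\le e}$ has nonzero invariants and $H^1(\nf^r;K)=0$. We can therefore embed $P^{\nf^r}$ in a sum of copies of $K$ and extend this embedding to $P$. The extension is injective, because every nonzero submodule of $P$ meets $P^{\nf^r}$. Multiplication by a power of $\prod_i\Delta_i$ clears its denominators. So we may take $\hf=\prod_i\hf_i$, $R=\otimes_iR_i$ and for $E$ a sum of copies of $\otimes_iE_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
We use induction on the height $c$ of $\gf$, the case $\gf=0$ being trivial. The top degree part $\gf_c$ is central, so $\gf$ is a module over $\nf=\gf/\gf_c$. Apply Lemma \ref{lemma:module} to $P=\gf^{\otimes r}$, and then part (2) of the theorem to the resulting $\hf$, whose height is less than $c$. We obtain a homomorphism $\iota':\nf\to L\otimes R'$, an $R'$-module $E'$ and an injective map of $\nf^r$-modules
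\[
f:\gf^{\otimes r}\to T^{\otimes r}\otimes E'.
\]
Its image lies in $(T_V^{\le d})^{\otimes r}\otimes E'$ for some $V$ and $d$. Take $u$ as in Lemma \ref{lemma:count} and define
\[
\Phi:\gf^{\otimes r}\to L^{\otimes r}\otimes E',\qquad \Phi(x)=\sum_{\sigma\in\Scal_r}\sigma\big(f(\sigma^{-1}x)\cdot u\big).
\]
This map is equivariant for $\Scal_r$ and for $\nf^r$. Its values are commuting by (i), and it is injective by (ii).

We next realize $\Phi$ as a tensor power. Choose a finite dimensional $\Lambda\subset L$ such that $\Phi$ takes values in $\Lambda^{\otimes r}\otimes E'$. Let $S=R'\otimes\sym(\gf\otimes\Lambda^\vee)$ and let $j:\gf\to\Lambda\otimes S$ be the tautological linear map. Let $R$ be the quotient of $S$ by the ideal generated by the coefficients, on a basis of $L$, of the elements
\[
j(x\cdot y)-[\iota'(x),j(y)],\qquad [j(y),j(y')]\qquad (x\in\nf,\ y,y'\in\gf).
\]
This ideal is homogeneous, so $R$ is graded by the degree in $j$. Being $\Scal_r$-equivariant, $\Phi$ defines an $R'$-linear map $\theta:S_r\to E'$ with $(1\otimes\theta)j^{\otimes r}=\Phi$. The map $\theta$ kills the multiples of the generators of the first kind because $\Phi$ is $\nf^r$-equivariant, and those of the second kind because the values of $\Phi$ are commuting. Hence $\theta$ factors through $R_r$. It follows that $j^{\otimes r}:\gf^{\otimes r}\to L^{\otimes r}\otimes R_r$ is injective.

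Let $\partial$ be the derivation of $\gf$ which multiplies by the degree, and write $\bar x$ for the image of $x\in\gf$ in $\nf$. The relations of $R$ ensure that
\[
\iota(x)=\iota'(\bar x)+j(\partial x)
\]
is a Lie homomorphism $\gf\to L\otimes R$. The component of $\iota^{\otimes r}$ in $L^{\otimes r}\otimes R_r$ is $j^{\otimes r}\partial^{\otimes r}$. This is injective, since $\partial$ is bijective.
\end{proof}

\section{The configuration space of many points}\label{sect:conf}

Let $A$ be a commutative differential graded algebra with unit. Let $I$ be the kernel of the product $A\otimes A\to A$, regarded as an algebra without unit over the first factor $A$. For a Lie algebra $\gf$ we have the Chevalley--Eilenberg complex of $I\otimes\gf$ over $A$, and we also have the bar complex of $I$ over $A$:
\[
C(\gf)=\sym_A(I[1]\otimes\gf),\qquad B=\oplus_{j\ge 1}\,I[1]^{\otimes_A j}.
\]
The sum $A\oplus B$ is the normalized Hochschild complex of $A$. We call the number of factors $I$ the \emph{length}, and denote by $B_k\subset B$ the subcomplex of length $\le k$. Tensor powers of these complexes are taken over $A$. We write $C_n$ for the direct summand of $C(L)$ that is multilinear in $v_1,\dots,v_n$ and involves no other generator.

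A map of finite sets $S\to S'$ induces a map $A^{\otimes S}\to A^{\otimes S'}$. We call a complex or a map \emph{universal} if it is made out of these, independently of $A$, by means of linear combinations, direct sums and images of idempotents. For instance, $I^{\otimes_Aj}$ is the image in $A^{\otimes\{0,\dots,j\}}$ of $\prod_{i=1}^j(1-e_i)$, where $e_i$ comes from the map that sends $i$ to $0$ and fixes the other elements. So $C_n$ and $B_k^{\otimes m}$ are the total complexes of bounded universal complexes, with the length indexing the columns. Such complexes turn quasi-isomorphisms of algebras into quasi-isomorphisms. Homotopic morphisms of algebras therefore induce the same map on their cohomology.

Let $A_X$ denote Sullivan's algebra of polynomial forms on $X$. The next lemma is a variant of the models in \cite{getzler,knudsen,petersen}. We include a proof, since we need it again in Section \ref{sect:hodge}.

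\begin{lemma}\label{lemma:model}
For $A=A_X$ there is a $\Mod(X)$-equivariant isomorphism $H^i(C_n)\cong H_c^{i+n}(F_{n+1}(X))$.
\end{lemma}
\begin{proof}
The right hand side is the cohomology of $X^{n+1}$ relative to the union of the diagonals $x_a=x_b$. The intersections of these diagonals are powers of $X$. So by Mayer--Vietoris and K\"unneth, it is computed by a bounded universal complex $K$. We show that $K$ and $C_n[-n]$ are universally homotopy equivalent.

Evaluate both on the algebra $A=\QQ^Y$ of functions on a finite set $Y$. Then $K$ resolves the space of functions on $Y^{n+1}$ that are supported on tuples of distinct points. So does $C_n[-n]$. Indeed, $C(L)$ is the sum over $y\in Y$ of the Chevalley--Eilenberg complexes of the products $L^{Y\smallsetminus\{y\}}$. As $H_\pt(L)$ is spanned by $1$ and the generators $v_i$, the multilinear part of their homology is in length $n$ and has a basis indexed by the injections $\{1,\dots,n\}\to Y\smallsetminus\{y\}$.

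By Yoneda's lemma, the functors $Y\mapsto\QQ[Y^S]$ on finite sets are projective, and the natural transformations between them are dual to universal maps. So the duals of our two complexes are projective resolutions of the same functor, and the comparison theorem for such resolutions finishes the proof.
\end{proof}

The following proposition is our main tool.

\begin{proposition}\label{prop:retract}
Let $k$ and $m_1,\dots,m_l$ be positive integers. For all sufficiently large $n$ there exist universal chain maps
\[
\oplus_\beta B_k^{\otimes m_\beta}\xrightarrow{\ s\ }C_n\xrightarrow{\ h\ }\oplus_\beta B^{\otimes m_\beta}
\]
whose composite is the inclusion. In particular, any finite dimensional subspace of $\oplus_\beta H^\pt(B^{\otimes m_\beta})$ lies in the image of $H^\pt(C_n)$ for large $n$.
\end{proposition}

Its proof needs one more lemma.

\begin{lemma}\label{lemma:poly}
For every $k$ there exist $\nu\ge1$ and homogeneous polynomials $p_j(t_1,\dots,t_j)$ of degree $\nu$, for $1\le j\le k$, such that $p_1=t_1^\nu$, $p_j$ is divisible by $t_1\cdots t_j$, and $p_j$ restricts to $p_{j-1}$ on each hyperplane $t_a=t_{a+1}$.
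\end{lemma}
\begin{proof}
For $k=1$ take $p_1=t_1$. Suppose that $p_1,\dots,p_{k-1}$ have been found. The hyperplanes $t_a=t_{a+1}$ in $k$-space are coordinate hyperplanes for suitable linear coordinates, and the copies of $p_{k-1}$ on them agree on their pairwise intersections. So these copies extend to a homogeneous polynomial $q$ of degree $\nu$. It vanishes at the common zeros of $t_1\cdots t_k$ and $\prod_a(t_a-t_{a+1})$. By the Nullstellensatz, some power $q^e$ is the sum of a homogeneous multiple $q'$ of the first product and a multiple of the second. Then $p_1^e,\dots,p_{k-1}^e,q'$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:retract}]
Symmetrization maps $C(\gf)$ to the bar complex of the associative algebra $I\otimes U\gf$. Multiplying the entries from $U\gf$ then gives a chain map $C(\gf)\to B\otimes U\gf$, which we take to be zero in length $0$. Explicitly,
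\[
(x_1\otimes g_1)\cdots(x_j\otimes g_j)\mapsto\sum_{\sigma\in\Scal_j}\pm\,[x_{\sigma 1}|\cdots|x_{\sigma j}]\otimes g_{\sigma 1}\cdots g_{\sigma j},
\]
with the Koszul sign for $x_i\in I[1]$. Combining this with the coproduct $C(\gf)\to C(\gf)^{\otimes m}$, we get a chain map
\begin{equation}\label{eq:hol}
C(\gf)\to B^{\otimes m}\otimes(U\gf)^{\otimes m}.
\end{equation}
It is natural for homomorphisms $\gf\to\gf'\otimes R$. A linear form $\psi$ on $(U\gf)^{\otimes m}$ thus defines a chain map $h_\psi:C(\gf)\to B^{\otimes m}$.

We first factor the inclusion $B_k^{\otimes m}\subset B^{\otimes m}$ through $C(\gf)$ for a graded $\gf$. Take $\nu$ and $p_j$ as in Lemma \ref{lemma:poly}. Let $\nf$ be the Lie algebra of strictly upper triangular matrices, with basis $e_{ab}$, $0\le a<b\le\nu$. For a sequence $i=(0=i_0<i_1<\cdots<i_j=\nu)$, let $p(i)$ be the coefficient of $\prod_at_a^{i_a-i_{a-1}}$ in $p_j$. Define $s_0:B_k\to C(\nf)$ by
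\[
s_0[x_1|\cdots|x_j]=\sum_ip(i)\,(x_1\otimes e_{i_0i_1})\cdots(x_j\otimes e_{i_{j-1}i_j}).
\]
Only adjacent matrices have a nonzero bracket, and summing over an interior index $i_a$ turns the coefficients of $p_j$ into those of $p_{j-1}$. So $s_0$ is a chain map. Let $\psi_0$ be the $(0,\nu)$ matrix entry on $U\nf$. It is nonzero only on the product of the matrices in their given order, and $\sum_ip(i)=p_j(1,\dots,1)=1$. Hence $h_{\psi_0}s_0$ is the inclusion. For general $m$, take $\gf=\nf^m$ and $s=s_0^{\otimes m}$, and let $\psi$ be the tensor product of the forms $\psi_0$ composed with the $m$ projections $U\gf\to U\nf$. Then $h_\psi s$ is the inclusion.

We now pass to $L$. The composite of $s$ and \eqref{eq:hol} involves only a finite dimensional subspace $W$ of $(U\gf)^{\otimes m}$. Choose $\iota:\gf\to L\otimes R$ as in Theorem \ref{thm:embed}(2). Then $\psi|W$ is a finite sum $\sum_\alpha(\psi_\alpha\otimes\theta_\alpha)\iota$, with linear forms $\psi_\alpha$ on $T^{\otimes m}$ and $\theta_\alpha$ on $R$. Let $s_\alpha:B_k^{\otimes m}\to C(L)$ be the composite of $s$, the map $C(\gf)\to C(L)\otimes R$ and $\theta_\alpha$. By naturality, $\sum_\alpha h_{\psi_\alpha}s_\alpha$ is the inclusion. Do this for each $m=m_\beta$.

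It remains to assemble these maps in a single $C_n$. After splitting up the $s_\alpha$, we may assume that each takes values in one nonzero multidegree with respect to the generators. Replace every generator by the sum of as many new generators as its multiplicity, and take the multilinear part. Substituting back multiplies by a product of factorials, so after this polarization we may assume that $s_\alpha$ takes values in $C_{r_\alpha}$ for some $r_\alpha\ge1$.

For $n>r$ and a word $\omega$ which is an ordering of $v_{r+1},\dots,v_n$, the substitution $v_1\mapsto\omega\cdot v_1$ (adjoint action) defines a chain map $\sigma_\omega:C_r\to C_n$. It also defines a map between the multilinear parts of $T^{\otimes m}$. Let $\pi_\omega$ be the map in the opposite direction which replaces the subword $\omega v_1$ by $v_1$ and kills the monomials without that subword. Then $\pi_\omega\sigma_{\omega'}$ is the identity if $\omega=\omega'$ and is zero otherwise. So we may replace $(s_\alpha,\psi_\alpha)$ by $(\sigma_\omega s_\alpha,\psi_\alpha\pi_\omega)$. We do this once to make all the $r_\alpha$ equal. We then do it again, for any large $n$, with a different word for each $\alpha$, which makes all the cross terms vanish. The sums of the resulting maps are the desired $s$ and $h$.
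\end{proof}

\section{The action of the mapping class group}\label{sect:action}

Let $\alpha:M\to A_X$ be a Sullivan minimal model; see \cite[\S\S12, 14]{fht} for the facts we use about these. A mapping class $f$ determines an automorphism $\varphi_f$ of $M$, unique up to homotopy, such that $f^*\alpha$ is homotopic to $\alpha\varphi_f$. We may therefore compute the action of $f$ on $H^\pt(C_n)$ and $H^\pt(B^{\otimes m})$ by taking $A=M$. By Lemma \ref{lemma:model} and Poincar\'e duality, $H^\pt(C_n)$ is dual to $H^\pt(F_{n+1}(X))$ as a representation of $\Mod(X)$.

\subsection*{The representations that occur}
Let $\Pi=\varprojlim\Pi_k$ be the unipotent completion of $\pi_1(X)$. The group $\Out(\Pi_k)$ is linear algebraic, and $\Mod(X)$ maps to its rational points.

\begin{theorem}\label{thm:reps}
Assume that $b_1(X)>0$. Then every finite dimensional algebraic representation of $\Out(\Pi_k)$ is, as a representation of $\Mod(X)$, a subquotient of $H^\pt(F_n(X))$ for all sufficiently large $n$.
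\end{theorem}
\begin{proof}
For $m\ge1$, let $\Ocal_m(\Pi)$ be the space of regular functions on $\Pi^m$ which are invariant under simultaneous conjugation and vanish as soon as one argument is $1$. We have
\[
H^0(B^{\otimes m})=\Ocal_m(\Pi).
\]
To see this, note that for $A=M$ the complex $B^{\otimes m}$ is zero in negative degrees, and that in degree $0$ it is the $m$th tensor power of $\oplus_{j\ge1}(M^1)^{\otimes j}$. Its differential has two components there. By Chen's theorem \cite{chen}, the kernel of the one with coefficients in $M^0$ is the $m$th tensor power of the augmentation ideal of $\Ocal(\Pi)$. The one with coefficients in $M^1$ is the infinitesimal action by conjugation. This identification is $\Mod(X)$-equivariant.

The group $\Out(\Pi_k)$ acts on the subspace $\Ocal_m(\Pi_k)\subset\Ocal_m(\Pi)$, and we claim that it acts faithfully on the sum over all $m$. Suppose that an automorphism $\varphi$ of $\Pi_k$, defined over $\CC$, acts trivially. Then it fixes every conjugation invariant function on $\Pi_k^m$. The rational invariants of a unipotent group acting on an affine space are quotients of regular invariants. So by Rosenlicht's theorem \cite{rosenlicht}, the regular invariants separate the orbits in a dense open set. Hence $\varphi(x)$ is conjugate to $x$ for a general $x\in\Pi_k^m$. For $m\ge b_1(X)$, the entries of a general $x$ generate a Zariski dense subgroup, so $\varphi$ is inner.

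It follows that $\oplus_m\Ocal_m(\Pi_k)$ contains a nonzero, finite dimensional, faithful subrepresentation $W$. Every algebraic representation of $\Out(\Pi_k)$ is a subquotient of a finite sum of representations $W^{\otimes a}\otimes\det(W)^{-b}$. The eigenvalues of a mapping class on $W$ are products of its eigenvalues on $H^1(X;\ZZ)$, so its determinant on $W$ is $\pm1$. As a representation of $\Mod(X)$, the given representation is therefore a subquotient of a finite sum of powers $W^{\otimes a}$ with $a\ge1$, and so is its dual.

The external product embeds $\Ocal_m(\Pi)\otimes\Ocal_{m'}(\Pi)$ in $\Ocal_{m+m'}(\Pi)$. So such a sum embeds in $\oplus_\beta H^0(B^{\otimes m_\beta})$ for suitable $m_\beta$. By Proposition \ref{prop:retract}, the dual of our representation is a subquotient of $H^0(C_n)$ for all large $n$. Now dualize.
\end{proof}

\begin{corollary}\label{cor:surface}
Let $X$ be a closed oriented surface of positive genus. A finite dimensional representation of $\Mod(X)$ is a subquotient of some $H^\pt(F_n(X))$ if and only if, for some $k$, it comes from an algebraic representation of the Zariski closure of the image of $\Mod(X)$ in $\Out(\Pi_k)$. It is then a subquotient of $H^{n+1}(F_n(X))$ for all large $n$.
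\end{corollary}
\begin{proof}
An algebraic representation of a closed subgroup of $\Out(\Pi_k)$ is a subquotient of the restriction of one of $\Out(\Pi_k)$. So Theorem \ref{thm:reps} gives the `if' part. Its proof gives the last assertion, since $H^0(C_{n-1})$ is dual to $H^{n+1}(F_n(X))$.

Conversely, the minimal model of $X$ is the Chevalley--Eilenberg algebra of the Lie algebra of $\Pi$. So the proalgebraic group $\Aut(\Pi)=\Aut(M)$ acts algebraically on $H^\pt(C_n)$. Inner automorphisms are homotopic to the identity and hence act trivially. An automorphism of $\Pi$ that is inner on every $\Pi_k$ is inner, because the conjugating elements form an inverse system of nonempty affine spaces. The finite dimensional representation $H^\pt(C_n)$ therefore factors through the image of $\Aut(\Pi)$ in some $\Out(\Pi_k)$. The subspaces stable under $\Mod(X)$ are stable under its Zariski closure.
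\end{proof}

\subsection*{The kernel}
We now assume that $X$ is formal. This holds for compact K\"ahler manifolds by \cite{dgms}. Put $H=H^\pt(X)$ and $D=\dim X$, and let $\int:H\to\QQ$ be evaluation on the fundamental class.

\begin{theorem}\label{thm:kernel}
If $X$ is formal, then $f\in\Mod(X)$ acts trivially on $H^\pt(F_n(X))$ for all $n$ if and only if $\varphi_f$ is homotopic to the identity.
\end{theorem}

We take for $M$ the bigraded model of Halperin and Stasheff \cite[\S3]{hs}. It has a second grading $M=\oplus_{p\ge0}M_p$, the \emph{lower degree}, which $d$ decreases by one. There is a quasi-isomorphism $\rho:M\to H$ which vanishes on $M_p$ for $p>0$, and we can choose $\alpha$ so that it induces the same map as $\rho$ on cohomology.

We give $M^i_p$ the \emph{weight} $i+p$. Then $d$ preserves the weight, the weight spaces are of finite dimension, and $H^i$ has weight $i$. Let $\eps$ be the derivation of $M$ which multiplies by the weight. It is a cocycle of degree $0$ in the complex $\Der(M)$ of derivations. The following two lemmas are valid over $\CC$ as well.

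For $A=M$, let $\Omega=I/I^2$ be the module of K\"ahler differentials, with universal derivation $\delta$, and put $\Qcal=H^D(\Omega)$. A cocycle $\xi\in\Der(M)$ of degree $0$ defines a linear form $\lambda_\xi$ on $\Qcal$ by
\[
\lambda_\xi(a\,\delta b)=\textstyle\int\rho(a\,\xi(b)).
\]

\begin{lemma}\label{lemma:dual}
The space $\Qcal$ is an $\Aut(M)$-equivariant quotient of $H^{D-1}(B)$. The map $\xi\mapsto\lambda_\xi$ identifies $H^0(\Der(M))$ with the dual of $\Qcal$. If $\varphi\in\Aut(M)$ acts trivially on $H$, then $\lambda_\xi\circ\varphi=\lambda_{\varphi^{-1}\xi\varphi}$.
\end{lemma}
\begin{proof}
Projection on the part of length one gives a natural chain map $B\to\Omega[1]$. It is a component of the Hochschild--Kostant--Rosenberg map $M\oplus B\to\sym_M(\Omega[1])$. Since $M$ is a free graded commutative algebra, that map is a quasi-isomorphism when the differential of $M$ is ignored \cite[\S\S3.2, 5.4]{loday}. It is then also one for the total differential, because both sides are of finite dimension in each weight. This proves the first assertion.

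By Poincar\'e duality, $a\mapsto\int\rho(a\,\cdot\,)$ is a quasi-isomorphism of $M$-modules from $M$ to its shifted linear dual. The module $\Omega$ is semifree, so applying $\Hom_M(\Omega,-)$ gives the second assertion. The third holds because the closed linear forms $\int\rho\varphi$ and $\int\rho$ on $M$ are cohomologous.
\end{proof}

\begin{lemma}\label{lemma:homotopy}
Let $\varphi\in\Aut(M)$ act trivially on $H$. If $\varphi^{-1}\eps\varphi$ is cohomologous to $\eps$, then $\varphi$ is homotopic to the identity.
\end{lemma}
\begin{proof}
Write $\eps-\varphi^{-1}\eps\varphi=d\eta+\eta d$ with $\eta$ a derivation of degree $-1$, and put $\psi=\rho\varphi$. For $x\in M^i_p$ we have $\psi\eps(x)=(i+p)\psi(x)$ and $\psi\varphi^{-1}\eps\varphi(x)=\rho\eps\varphi(x)=i\psi(x)$. Since $\psi d=0$, it follows that
\begin{equation}\label{eq:euler}
p\,\psi(x)=\psi\eta(dx).
\end{equation}
Define $\Psi:M\to H\otimes\QQ[t,dt]$ on $M_p$ by
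\[
\Psi(x)=t^p\psi(x)+t^p\,dt\cdot\psi\eta(x).
\]
This is multiplicative because $\eta$ is a derivation, and it commutes with $d$ by \eqref{eq:euler}. At $t=1$ it equals $\rho\varphi$. At $t=0$ it equals $\rho$, because $M_0$ consists of cocycles and $\varphi$ acts trivially on $H$. So $\rho\varphi$ and $\rho$ are homotopic. As $\rho$ is a quasi-isomorphism, $\varphi$ is homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
If $\varphi_f$ is homotopic to the identity, then it acts trivially on every $H^\pt(C_n)$. Conversely, suppose that $f$ acts trivially on every $H^\pt(F_n(X))$. Then $\varphi_f$ acts trivially on $H$. By Proposition \ref{prop:retract} it acts trivially on $H^\pt(B)$, and hence on $\Qcal$. By Lemma \ref{lemma:dual}, $\varphi_f^{-1}\eps\varphi_f$ is cohomologous to $\eps$, and Lemma \ref{lemma:homotopy} applies.
\end{proof}

\begin{remark}\label{rem:simply}
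Suppose that $X$ is also simply connected. Then $B$ and $B_D$ agree in degree $D-1$, so it suffices to test $f$ on $X$ and on a single $F_n(X)$, where $n$ depends only on $D$. Moreover, only finitely many homotopy classes of self-equivalences of $X$ are rationally homotopic to the identity \cite[\S10]{sullivan}. So up to finite ambiguity, the action of $f$ on the cohomology of these two spaces determines its homotopy class. We do not know whether formality can be dropped from Theorem \ref{thm:kernel}.
\end{remark}

\section{Projective manifolds and their mixed Hodge theory}\label{sect:hodge}

Let now $X$ be a complex projective manifold, of real dimension $D$. Let $\Ecal$ be its complex de Rham algebra, with its Hodge filtration $F$. The de Rham theorem connects $A_X\otimes\CC$ and $\Ecal$ by quasi-isomorphisms, and we use these to identify the homotopy classes of morphisms from $M_\CC$ to the two algebras.

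Polarizable Hodge structures form a semisimple category, so the bigraded model can be constructed within it. Then $M^i_p$ is a Hodge structure of weight $i+p$, and $d$, $\rho$ and the product are morphisms of Hodge structures.

There exists a morphism $\beta:M_\CC\to\Ecal$ which preserves $F$ and induces the same map as $\rho$ on cohomology. Indeed, by the $\partial\bar\partial$-lemma \cite{dgms}, the inclusion $\ker\partial\subset\Ecal$ and the projection $\ker\partial\to H_\CC$ are quasi-isomorphisms. The projection is onto and respects the holomorphic degree, so $\rho$ lifts to a morphism $M_\CC\to\ker\partial$ which respects that degree as well.

We say that $X$ is \emph{mixed Hodge formal} if $\alpha:M\to A_X$ and $\beta:M_\CC\to\Ecal$ can be chosen in such a way that $\alpha_\CC$ and $\beta$ are homotopic. This is our working definition, for projective manifolds, of the property studied in \cite{magalhaes}. A mixed Hodge structure is \emph{split} if it is a direct sum of pure Hodge structures over $\QQ$.

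\begin{theorem}\label{thm:hodge}
The mixed Hodge structure on $H^\pt(F_n(X))$ is split for all $n$ if and only if $X$ is mixed Hodge formal.
\end{theorem}
\begin{proof}
A bounded universal complex $K$, evaluated on $X$, is a mixed Hodge complex. Its Hodge filtration comes from $\Ecal$, and $W_wH^i$ is the image of the cohomology of the columns of index $\ge i-w$. Universal chain maps induce morphisms of mixed Hodge structures. For the Mayer--Vietoris complex this is Deligne's mixed Hodge structure \cite{deligne}. So the proof of Lemma \ref{lemma:model} shows that its isomorphism is one of mixed Hodge structures. By duality, $H^\pt(F_{n+1}(X))$ is split if and only if $H^\pt(C_n)$ is.

Choose any $\alpha$ and $\beta$. Then $\alpha_\CC$ is homotopic to $\beta\varphi$ for an automorphism $\varphi$ of $M_\CC$ which acts trivially on $H_\CC$. Use $\alpha$ to identify the cohomology of $K=C_n$ or $K=B_k$ with $H^\pt(K(M))$. The latter is graded by weight, and has a Hodge filtration $F$ coming from $M$.

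The filtration $W$ is the one defined by this grading. Indeed, $K(M)\to K(H)$ is a quasi-isomorphism on every column, and in $K(H)$ an element of degree $i$ and length $j$ has weight $i+j$. The description of $W$ by columns also shows that $\varphi$ preserves $W$ and acts trivially on $\Gr^W_\pt$. Finally, $\beta$ is a filtered quasi-isomorphism for $F$. So the mixed Hodge structure defined by $X$ is
\begin{equation}\label{eq:twist}
\big(H^\pt(K(M)),\,W,\,\varphi^{-1}F\big).
\end{equation}
If $X$ is mixed Hodge formal, we can take $\varphi=1$, and then \eqref{eq:twist} is split by the weight grading. This is the implication observed in \cite{pt}.

Conversely, assume that every $H^\pt(C_n)$ is split. The space $\Qcal$ is a graded quotient of $H^{D-1}(B)$, so its weights are $\ge D$, and $\varphi$ preserves $W$ on $\Qcal_\CC$ and acts trivially on $\Gr^W_\pt$. Hence $(\Qcal,W,\varphi^{-1}F)$ is a union of the finite dimensional mixed Hodge structures $W_w\Qcal$. By Proposition \ref{prop:retract} and \eqref{eq:twist}, each of these lies in the image of a morphism from some $H^{D-1}(C_n)$. So each is split. A splitting is unique, so these splittings are compatible.

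The form $\lambda_\eps$ restricts to a morphism of Hodge structures $W_D\Qcal\to\QQ(-D/2)$. By means of the splitting we extend it to a morphism
\[
\lambda:(\Qcal,W,\varphi^{-1}F)\to\QQ(-D/2).
\]
The duality of Lemma \ref{lemma:dual} respects weights and Hodge types. So $\lambda=\lambda_\xi$ for a rational cocycle
\[
\xi=\eps+\xi_1+\xi_2+\cdots,
\]
where $\xi_i$ lowers the weight by $i$. The sum is finite on every element of $M$. The form $\lambda\circ\varphi^{-1}=\lambda_{\varphi\xi\varphi^{-1}}$ agrees with $\lambda_\eps$ on $W_D\Qcal$ and vanishes on $F^{D/2+1}\Qcal_\CC$. Hence $\varphi\xi\varphi^{-1}$ is cohomologous to a complex cocycle $\xi'=\eps+\xi'_1+\xi'_2+\cdots$ of the same shape which preserves $F$.

The derivation $\xi$ acts on $\Gr^W_wM$ as multiplication by $w$. So its eigenspaces define a second grading of the differential graded algebra $M$, which splits the same filtration. Projecting each weight space to the corresponding eigenspace gives an automorphism $\gamma$ of $M$ with $\gamma\eps\gamma^{-1}=\xi$. Since $\gamma-1$ lowers the weight, $\gamma$ acts trivially on $H$.

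In the same way we find $\gamma'\in\Aut(M_\CC)$, acting trivially on $H_\CC$, with $\gamma'\eps\gamma'^{-1}=\xi'$. It preserves $F$, because on every $W_wM_\CC$ the projections on the eigenspaces are polynomials in $\xi'$.

Put $\chi=\gamma'^{-1}\varphi\gamma$. Then $\chi\eps\chi^{-1}=\gamma'^{-1}\varphi\xi\varphi^{-1}\gamma'$ is cohomologous to $\gamma'^{-1}\xi'\gamma'=\eps$. By Lemma \ref{lemma:homotopy}, $\chi$ is homotopic to the identity. It follows that $(\alpha\gamma)_\CC$ is homotopic to $\beta\varphi\gamma$, and hence to $\beta\gamma'$. The pair $(\alpha\gamma,\beta\gamma')$ shows that $X$ is mixed Hodge formal.
\end{proof}

\begin{remark}
If $X$ is simply connected and mixed Hodge formal, then the mixed Hodge structures on its rational homotopy groups are split, for they are dual to the indecomposables of $M$. Carlson, Clemens and Morgan \cite{ccm} found simply connected projective manifolds for which $\pi_3\otimes\QQ$ is not split. By Theorem \ref{thm:hodge}, these have a configuration space whose cohomology is not split. So the phenomenon found in \cite{looijenga} does not depend on the presence of a fundamental group. As in Remark \ref{rem:simply}, for simply connected $X$ the splitting for all $n$ is decided by a single value of $n$, which depends only on the dimension.
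\end{remark}

\begin{thebibliography}{99}
\bibitem{bmw} A.~Bianchi, J.~Miller, J.~Wilson, \emph{Mapping class group actions on configuration spaces and the Johnson filtration}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{bs} A.~Bianchi, A.~Stavrou, \emph{Non-trivial action of the Johnson filtration on the homology of configuration spaces}, preprint (2022).
\bibitem{ccm} J.~Carlson, H.~Clemens, J.~Morgan, \emph{On the mixed Hodge structure associated to $\pi_3$ of a simply connected complex projective manifold}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
\bibitem{chen} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).
\bibitem{deligne} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{dg} P.~Deligne, A.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem{dgms} P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).
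\bibitem{dh} C.~Dupont, R.~Hain, \emph{Mapping class group actions on the cohomology of configuration spaces of surfaces}, arXiv:2611.05126.
\bibitem{fht} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer (2001).
\bibitem{getzler} E.~Getzler, \emph{Resolving mixed Hodge modules on configuration spaces}, Duke Math. J. 96 (1999).
\bibitem{hs} S.~Halperin, J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. Math. 32 (1979).
\bibitem{knudsen} B.~Knudsen, \emph{Betti numbers and stability for configuration spaces via factorization homology}, Algebr. Geom. Topol. 17 (2017).
\bibitem{loday} J.-L.~Loday, \emph{Cyclic homology}, Grundlehren der math. Wiss. 301, Springer (1992).
\bibitem{looijenga} E.~Looijenga, \emph{Torelli group action on the configuration space of a surface}, arXiv:2008.10556.
\bibitem{ls} E.~Looijenga, A.~Stavrou, \emph{The configuration functor of a punctured space}, arXiv:2507.14366.
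\bibitem{magalhaes} P.~Magalh\~aes, \emph{Mixed Hodge formality}, arXiv:2607.21176.
\bibitem{moriyama} T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. London Math. Soc. 76 (2007).
\bibitem{petersen} D.~Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. 156 (2020).
\bibitem{pt} D.~Petersen, O.~Tommasi, \emph{Multiplicative Chow--K\"unneth decomposition and homology splitting of configuration spaces}, arXiv:2401.06455.
\bibitem{rosenlicht} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963).
\bibitem{sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
\bibitem{totaro} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology 35 (1996).
\end{thebibliography}
\end{document}
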